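\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{The number of dissipative breathers in rf SQUID metamaterials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of dissipative discrete breathers (DDBs) that an rf SQUID array can
sustain is determined, up to a constant factor per site. Let $\eps$ be the sum
of the dissipation constant and the total coupling strength of a SQUID. We
prove that, for small $\eps$, a sinusoidal flux at half the geometric resonance
frequency provides of order $\eps^{-4/3}$ states at each site, and that any
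localized assignment of these states to the sites is realized by an
asymptotically stable DDB. This holds in every dimension, for every value of
the SQUID parameter, and for every ratio of coupling to dissipation. The
response of each cell to a weak probe can be chosen paramagnetic or diamagnetic,
independently of the other cells. We also prove that the exponent $4/3$ is
optimal: at a fixed flux resolution, no drive of bounded period gives a larger
order of periodic states per site, whatever its amplitude and waveform.
Consequently, the maximum coupling compatible with $q$ states per site is of
order $q^{-3/4}$.
\end{abstract}

\section{Introduction}

Discrete breathers are time-periodic motions of a nonlinear lattice that stay
localized in space \cite{Flach}. Their existence at weak coupling was proved by
MacKay and Aubry \cite{MA}, by continuation from the uncoupled limit. MacKay and
Sepulchre extended the method to networks of bistable units and to dissipative
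oscillators, and analyzed stability \cite{MS95,SM97,MS98}. In a lattice with
losses and driving, these results turn any given collection of hyperbolic
periodic attractors of one unit into dissipative discrete breathers (DDBs),
provided the coupling is small enough. The Floquet structure and the
bifurcations of DDBs were studied in \cite{Marin}.

An array of rf SQUIDs (superconducting quantum interference devices) is a
magnetic metamaterial to which this picture applies \cite{Review}. Tsironis,
Lazarides and Eleftheriou \cite{TLE,LTE} computed low- and high-amplitude DDBs in
one- and two-dimensional arrays. They found numerically that the DDBs are
linearly stable, that they can be continued up to a maximum coupling depending
on the drive, and that they can reverse the local magnetic response. Later work
showed that a SQUID may have many more than two states. Multistability has been
observed experimentally \cite{Jung}, and near the geometric resonance the
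computed resonance curve winds through many coexisting branches
\cite{HLT16,HLT18}. Multistable DDBs have been computed on Lieb lattices
\cite{Lieb}, and breathers have recently been simulated in lossless arrays
\cite{Laz26}. Related lattices of states in phase space are known from
stochastic webs \cite{Zas} and from driven Josephson circuits \cite{Guo,Lang},
and the growth of the number of attractors at weak damping has been studied for
the kicked rotor \cite{Feudel}. These works leave open how many DDBs an array
can hold, which drive gives the most, and how much coupling they tolerate.

In the present work we answer these questions by a lower and an upper bound of
the same order. With $\gamma$ the dissipation constant and $\lambda_l$ the
coupling coefficients, the largest attainable number of distinguishable stable
states per site is of order
\[
 \eps^{-4/3},\qquad \eps=\gamma+2\sum_l|\lambda_l| .
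\]
To our knowledge neither bound was known, even for a single SQUID. The exponent
has a simple origin. Averaged over an oscillation of large amplitude $R$, the
Josephson force is typically of order $R^{-1/2}$. It must balance losses and
coupling, of order $\eps R$, which suggests $R\lesssim\eps^{-2/3}$ and hence a
phase-plane area $\eps^{-4/3}$. At the geometric resonance the averaged
Josephson energy is rotationally symmetric, and its extrema form rings. We show
that at half that frequency they form a two-dimensional lattice, which fills a
fixed fraction of the available area.

Section 2 describes the model and the way states are counted. In section 3 we
construct the DDBs and determine their stability and magnetic response. In
section 4 we prove the upper bound and obtain the maximum coupling. Section 5
contains the conclusions.

\section{rf SQUID metamaterial model}

We use the model of \cite{TLE} on the lattice $\mathbb{Z}^d$, $d\ge1$. The flux
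$f_n$ through the $n$th SQUID, in units of the flux quantum, obeys
\begin{equation}\label{model}
 \ddot f_n+\gamma\dot f_n+(Kf)_n+\beta\sin(2\pi f_n)=k_0f_{ext}(\tau),
\end{equation}
where
\[
 (Kf)_n=f_n-\sum_{l=1}^d\lambda_l\,(f_{n+\hat x_l}+f_{n-\hat x_l}),
 \qquad k_0=1-2\sum_l\lambda_l .
\]
Here $\hat x_l$ are the lattice unit vectors, $\beta_L=2\pi\beta>0$ is the SQUID
parameter, and the time $\tau$ is normalized so that the geometric resonance
frequency is $1$. The couplings may have either sign. We assume
\[
 0<\gamma\le1,\qquad \Lambda\equiv2\sum_l|\lambda_l|<1,
 \qquad\text{and put}\qquad \eps=\gamma+\Lambda .
\]
The condition $\Lambda<1$ says that the magnetic energy operator $K$ is positive
definite. As in \cite{TLE}, the magnetic response of cell $n$ is
\begin{equation}\label{response}
 \beta i_n=(Kf)_n-k_0f_{ext}.
\end{equation}

Let $f_{ext}$ be continuous, with period $T=2\pi/\Omega$. Let $\psi$ be the
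unique $T$-periodic solution of the linear equation
$\ddot\psi+\gamma\dot\psi+k_0\psi=2\pi k_0f_{ext}$. The substitution
$2\pi f_n=\psi+u_n$ gives
\begin{equation}\label{ueq}
 \ddot u_n+\gamma\dot u_n+(Ku)_n+\beta_L\sin(\psi+u_n)=0 .
\end{equation}

A \emph{periodic state} is a $T$-periodic solution that is bounded over the
lattice. A \emph{DDB} is a periodic state that approaches a spatially uniform
one, its background, exponentially as $|n|\to\infty$. The background itself is
counted as a trivial DDB. A state is \emph{stable} if it attracts, at an
exponential rate, all solutions of the nonlinear equations that start
sufficiently close to it in the supremum norm of $(f,\dot f)$.

Fix a flux resolution $0<\rho\le1/2$. Two states are \emph{distinguishable} in
the cube $B=\{1,\dots,L\}^d$ if $|f_n(\tau)-f'_n(\tau)|\ge\rho$ for some $n\in B$
and some $\tau$. For a family of states, let $\mathcal{N}_L$ be the largest
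number of its members that are pairwise distinguishable in $B$, and define
\begin{equation}\label{entropy}
 h=\limsup_{L\to\infty}L^{-d}\log\mathcal{N}_L .
\end{equation}
Thus $e^h$ is the number of states per site. This is a spatial entropy at finite
resolution, of the kind used in \cite{CMP,CE}. We keep the resolution fixed and
study the dependence on $\eps$.

\section{Dissipative breathers and magnetic response}

In this section $f_{ext}=f_{DC}+f_{AC}\cos(\tau/2)$, so that $T=4\pi$. After a
shift of the time origin,
\[
 \psi=2\pi f_{DC}+a\cos(\tau/2),\qquad
 a=\frac{2\pi k_0f_{AC}}{|k_0-1/4+\ii\gamma/2|},
\]
and $a\simeq8\pi f_{AC}/3$ for small $\eps$. We write
\[
 \ee(\tau)=(\cos\tau,\sin\tau),\qquad
 J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \eta=a^{-1/2},
\]
so that $\dot\ee=J\ee$. For functions on $[0,4\pi]$ we use the norm
$\|v\|_{C^1}=\max(\|v\|_\infty,\|\dot v\|_\infty)$. Lattice distances are
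measured in nearest-neighbor steps. Throughout this section the positive
constants $c,C$, and those implied by $O(\cdot)$, depend only on $\beta$ and $d$.

The magnetic response is tested by adding to $f_{ext}$ a weak probe
$p\cos(\tau-\alpha)$ at the geometric frequency. (For pump-probe measurements on
SQUID arrays see \cite{Kiselev}.) The in-phase susceptibility of cell $n$ is
\[
 \chi_n=\frac1{2\pi k_0}\int_0^{4\pi}
 \frac{\partial(\beta i_n)}{\partial p}\bigg|_{p=0}\cos(\tau-\alpha)\,d\tau .
\]
The cell is paramagnetic if $\chi_n>0$ and diamagnetic if $\chi_n<0$.

\begin{theorem}\label{T1}
For every $\beta>0$ and $d\ge1$ there are $a_0,\theta,c>0$ with the following
property. Let $f_{DC}$ be arbitrary, and let
\begin{equation}\label{range}
 a\ge a_0,\qquad \eps\le\theta a^{-3/2}.
\end{equation}
There are disjoint finite sets $\cZ_+,\cZ_-\subset\mathbb{R}^2$, each with at
least $ca^2$ points, such that the points of $\cZ=\cZ_+\cup\cZ_-$ are at least
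$2\pi$ apart, and every code $(\sigma_n)\in\cZ^{\mathbb{Z}^d}$ has the following
properties.
\begin{enumerate}
\item[(a)] There is a unique periodic state with
$\|u_n-\sigma_n\cdot\ee\|_{C^1}\le1$ for all $n$.
\item[(b)] A constant code gives a uniform state. If two codes differ only on
a set $D$, their states satisfy
$\|u_n-u_n'\|_{C^1}\le2a^{1-\operatorname{dist}(n,D)}$. Hence every code that is
constant outside a finite set gives a DDB.
\item[(c)] The Floquet spectrum of the state on $\ell^2$ lies on the circle of
radius $e^{-\gamma T/2}$. The state is stable, with any decay rate smaller than
$\gamma/2$.
\item[(d)] For every probe phase $\alpha$, we have $\pm\chi_n\ge c\sqrt a$ when
$\sigma_n\in\cZ_\pm$.
\end{enumerate}
\end{theorem}

In particular, each of at least $ca^2$ backgrounds carries at least $ca^2$
stable single-site DDBs whose central cell has the magnetic character opposite
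to that of the background. No relation between $\Lambda$ and $\gamma$ is
required. The case $\Lambda\gg\gamma$, in which the coupling exceeds the decay
rate of a single SQUID, is included. Spatially periodic codes give the
corresponding states of finite arrays with periodic boundary conditions.

In the proof we put $\delta=\eta+\theta$. The constants in the estimates do not
depend on $\theta\le1$, and $\theta$ and $a_0$ are chosen to make $\delta$ small.

\paragraph{The averaged Josephson energy.}
For $z\in\mathbb{R}^2$ define
\[
 \Theta(\tau;z)=\psi(\tau)+z\cdot\ee(\tau),\qquad
 U(z)=-\beta_L\int_0^{4\pi}\cos\Theta(\tau;z)\,d\tau .
\]

\begin{lemma}\label{L1}
Let $\nu=3\pi\beta_L^2$. For large $a$ there are sets $\cZ_\pm$ in the disc
$|z|\le a/2$, with the cardinality and separation stated in Theorem~\ref{T1},
and symmetric $2\times2$ matrices $G_\sigma$ such that
\begin{equation}\label{G}
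 cI\le\pm G_\sigma\le CI,\qquad \pm(\det G_\sigma-\nu)\ge c
 \qquad(\sigma\in\cZ_\pm).
\end{equation}
Moreover, for $\sigma\in\cZ$, $|z-\sigma|\le r\le1$ and $0\le\tau\le4\pi$,
\begin{gather}
 \nabla U(\sigma)=O(\eta^3),\qquad
 \nabla^2U(z)=\eta G_\sigma+O(\eta r+\eta^3),\label{U}\\
 \Big|\int_0^\tau\phi(\tau')\,e^{\ii\Theta(\tau';z)}d\tau'\Big|
 \le C\eta\|\phi\|_{C^1}\qquad\text{for all }\phi\in C^1.\label{osc}
\end{gather}
\end{lemma}

\begin{proof}
Write $z=aZ$. Then $\Theta=2\pi f_{DC}+a\varphi$, where
$\varphi(\tau;Z)=\cos(\tau/2)+Z\cdot\ee(\tau)$. For $0<\tau_*<\pi/3$ consider
\[
 Z_*=(0,Y),\qquad Y=\frac{\sin(\tau_*/2)}{2\cos\tau_*}\in(0,1/2).
\]
At $Z_*$, the condition $\dot\varphi=0$ is a quadratic equation for
$\sin(\tau/2)$. One root is $\sin(\tau_*/2)<1/2$. The product of the roots is
$-1/2$, so the other root is below $-1$. There are therefore exactly two
stationary points modulo $4\pi$, namely $\tau_1=\tau_*$ and
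$\tau_2=2\pi-\tau_*$. At these points
\[
 |\ddot\varphi|=\tfrac14\cos(\tau_*/2)+Y\sin\tau_*>0,\qquad
 \ee(\tau_{1,2})=(\cos\tau_*,\pm\sin\tau_*).
\]

For $Z$ in a small disc about $Z_*$ there are still exactly two stationary
points $\tau_j(Z)$, both nondegenerate. Van der Corput's lemma
\cite[Ch.~VIII, \S1]{Stein} gives \eqref{osc} for $\phi=1$, and an integration
by parts gives the general case. For a fixed smooth $4\pi$-periodic $\phi$, the
stationary phase formula \cite[Ch.~VIII, \S1]{Stein} gives, uniformly in the
disc,
\begin{equation}\label{sp}
 \beta_L\int_0^{4\pi}\phi\,e^{\ii\Theta}d\tau
 =\eta\sum_{j=1,2}A_j\phi(\tau_j)e^{\ii\Theta_j}+O(\eta^3),
\end{equation}
where
\[
 A_j=\beta_L\sqrt{2\pi/|\ddot\varphi(\tau_j)|},\qquad
 \Theta_j=\Theta(\tau_j;z)+\tfrac\pi4\operatorname{sgn}\ddot\varphi(\tau_j).
\]
Put $G=\sum_jA_j\,\ee(\tau_j)\ee(\tau_j)^T$. At $Z_*$ this matrix is positive
definite, with $\det G=2\pi\beta_L^2\sin^2(2\tau_*)/|\ddot\varphi|$. We use two
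values of $\tau_*$.
\begin{itemize}
\item For $\tau_*=\pi/4$ we have
$|\ddot\varphi|=\frac14\cos\frac\pi8+\frac12\sin\frac\pi8<\frac12$, so
$\det G>4\pi\beta_L^2$.
\item For $\tau_*=\pi/12$ we have $|\ddot\varphi|>\frac15$, so
$\det G<\frac52\pi\beta_L^2$.
\end{itemize}
Let $\mathcal{D}_+$ and $\mathcal{D}_-$ be small disjoint closed discs in
$|Z|<1/2$ about the respective points $Z_*$, such that all of the above holds on
a neighborhood of each disc.

Since $\tau_j$ is stationary, $\nabla_z\Theta_j=\ee(\tau_j)$, and these two unit
vectors are independent. After shrinking the discs, the map
$z\mapsto(\Theta_1,\Theta_2)$ is thus injective on each $a\mathcal{D}_\pm$, and
its image contains a square of side $ca$. Define
\begin{align*}
 \cZ_+&=\{z\in a\mathcal{D}_+:\ \Theta_1,\Theta_2\in2\pi\mathbb{Z}\},\\
 \cZ_-&=\{z\in a\mathcal{D}_-:\ \Theta_1,\Theta_2\in\pi+2\pi\mathbb{Z}\},
\end{align*}
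and let $G_\sigma=\pm G(\sigma/a)$ on $\cZ_\pm$. Each set has at least $ca^2$
points. The points are $2\pi$ apart because $|\nabla_z\Theta_j|=1$ and the two
discs $a\mathcal{D}_\pm$ are far from each other. The bounds \eqref{G} hold by
construction. Finally,
\[
 \nabla U=\beta_L\int_0^{4\pi}\ee\sin\Theta\,d\tau,\qquad
 \nabla^2U=\beta_L\int_0^{4\pi}\ee\ee^T\cos\Theta\,d\tau .
\]
So \eqref{sp} gives \eqref{U} at $z=\sigma$, while \eqref{osc} shows that the
third derivatives of $U$ are $O(\eta)$.
\end{proof}

\paragraph{One SQUID with a weak additional force.}
We shall treat losses and coupling as a force acting on each SQUID. Consider
therefore the following equation and its linearization:
\begin{align}
 \ddot u+u+\beta_L\sin(\psi+u)&=g,& (u,\dot u)(0)&=z,\label{one}\\
 \ddot v+v+\beta_L\cos(\psi+u)\,v&=\tilde g,& (v,\dot v)(0)&=\xi .\label{lin}
\end{align}

\begin{lemma}\label{L2}
Let $\sigma\in\cZ$, $|z-\sigma|\le r\le1$ and $\|g\|_\infty\le\eta$. Then
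\begin{align}
 &\|u-z\cdot\ee\|_{C^1}\le C\eta,\qquad
 \|v-\xi\cdot\ee\|_{C^1}\le C(\eta|\xi|+\|\tilde g\|_{L^1}),\label{e0}\\
 &(u,\dot u)(4\pi)=z-J\nabla U(z)+O(\eta^2+\|g\|_\infty),\label{e1}\\
 &(v,\dot v)(4\pi)=\xi-\eta JG_\sigma\xi+J\!\int_0^{4\pi}\!\ee\,\tilde g\,d\tau
 +O\big(\eta(r+\eta)|\xi|+\eta\|\tilde g\|_{L^1}\big).\label{e2}
\end{align}
\end{lemma}

\begin{proof}
Define $\zeta(\tau)\in\mathbb{R}^2$ by $u=\zeta\cdot\ee$ and
$\dot u=\zeta\cdot J\ee$, and put $w=u-z\cdot\ee$. Then $\zeta=(u,\dot u)$ at
$\tau=0$ and $\tau=4\pi$, and
\[
 \dot\zeta=J\ee\,\big[g-\beta_L\operatorname{Im}(e^{\ii\Theta}e^{\ii w})\big],
 \qquad \|w\|_{C^1}\le\sup_\tau|\zeta-z| .
\]
The right-hand side of the differential equation is bounded, so
$\|w\|_{C^1}\le C$. Applying \eqref{osc} with $\phi=\ee\,e^{\ii w}$ improves this
to $|\zeta-z|\le C\eta$. Hence $\|e^{\ii w}-1\|_{C^1}\le C\eta$. By \eqref{osc}
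again, replacing $e^{\ii w}$ by $1$ changes the integral of $\dot\zeta$ by
$O(\eta^2)$. This proves \eqref{e1}.

The vector $\tilde\zeta$ associated in the same way with $v$ obeys
\[
 \dot{\tilde\zeta}=J\ee\,\big[\tilde g
 -\beta_L\operatorname{Re}(e^{\ii\Theta}e^{\ii w}v)\big].
\]
Gronwall's inequality gives $\|v\|_{C^1}\le C(|\xi|+\|\tilde g\|_{L^1})$. Then
\eqref{osc} gives $|\tilde\zeta-\xi|\le C(\eta|\xi|+\|\tilde g\|_{L^1})$, which
completes \eqref{e0}. The same bound holds for
$\|e^{\ii w}v-\xi\cdot\ee\|_{C^1}$. So replacing $e^{\ii w}v$ by $\xi\cdot\ee$ in
the integral causes an error $O(\eta^2|\xi|+\eta\|\tilde g\|_{L^1})$. The
resulting term is $-J\nabla^2U(z)\xi$, and \eqref{U} gives \eqref{e2}.
\end{proof}

Now let $g$ be continuous and $4\pi$-periodic, with $\|g\|_\infty<\theta\eta$.
Let $P_g$ be the period map of \eqref{one}. Its fixed points are those of
\[
 z\mapsto z+(\eta JG_\sigma)^{-1}\big(P_g(z)-z\big).
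\]
By \eqref{e2}, this map has derivative $O(r+\eta)$ on $|z-\sigma|\le r$. By
\eqref{U} and \eqref{e1}, it moves $\sigma$ by $O(\delta)$. For a small fixed $r$
and small $\delta$ it is therefore a contraction of that disc, and its fixed
point is within $C\delta$ of $\sigma$. There is no other fixed point with
$|z-\sigma|\le1$. Indeed, by \eqref{e1} such a point has
$\nabla U(z)=O(\eta\delta)$. By \eqref{sp} this forces
$\sin\Theta_j(z)=O(\delta)$, while $|\Theta_j(z)-\Theta_j(\sigma)|\le1$. So
$\Theta_j(z)-\Theta_j(\sigma)=O(\delta)$ for $j=1,2$, and $|z-\sigma|=O(\delta)$.

We denote the resulting periodic solution by $\cU_\sigma[g]$. It satisfies
\begin{equation}\label{near}
 \|\cU_\sigma[g]-\sigma\cdot\ee\|_{C^1}\le C\delta ,
\end{equation}
and it depends smoothly on $g$ by the implicit function theorem. Its derivative
in the direction $\tilde g$ is the periodic solution of \eqref{lin}. We equate
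\eqref{e2}, with $r=C\delta$, to $\xi$, solve for $\xi$, and use \eqref{e0}. This
gives, in the $C^1$ norm,
\begin{equation}\label{DU}
 D\cU_\sigma[g]\,\tilde g=\eta^{-1}\Big\{\ee\cdot G_\sigma^{-1}
 \int_0^{4\pi}\ee\,\tilde g\,d\tau+O(\delta\|\tilde g\|_\infty)\Big\}.
\end{equation}

\paragraph{Existence and localization.}
Fix a code, and consider the complete metric space of $4\pi$-periodic $u$ with
$\sup_n\|u_n-\sigma_n\cdot\ee\|_{C^1}\le1$. On this space the forces
\[
 g_n(u)=-\gamma\dot u_n-((K-I)u)_n
\]
satisfy $\|g_n\|_\infty\le\eps(a/2+1)<\theta\eta$. Equation \eqref{ueq} is thus
equivalent to
\begin{equation}\label{fix}
 u_n=\cU_{\sigma_n}[g_n(u)]\qquad(n\in\mathbb{Z}^d).
\end{equation}
By \eqref{near}, the right-hand side maps the space into itself. By \eqref{DU},
its Lipschitz constant is at most $C\eps/\eta\le C\theta/a\le1/a$. This proves
(a).

Uniqueness and translation invariance show that a constant code gives a uniform
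state. For two codes, the numbers $\Delta_n=\|u_n-u'_n\|_{C^1}$ are at most $2a$.
By \eqref{fix} they satisfy $\Delta_n\le a^{-1}\max_{|m-n|\le1}\Delta_m$ for
$n\notin D$. Iterating this inequality proves (b).

\paragraph{Stability.}
Let $\cF$ be the Floquet operator, acting on $\xi=(v_n,\dot v_n)_n$. Each
component of a solution of the linearized lattice equation obeys \eqref{lin}
with $\tilde g=g_n(v)$. By Minkowski's and Gronwall's inequalities, the sequence
$\|g_n(v)\|_{L^1}$ has $\ell^2$ norm at most $C\eps\|\xi\|_{\ell^2}$. Let
$\mathcal{G}=\bigoplus_nG_{\sigma_n}$, and let $J$ act at each site. Since
$\eps\le\theta\eta^3$, Eq.~\eqref{e2} gives
\[
 S\equiv e^{\gamma T/2}\cF=I-\eta J\mathcal{G}+O(\eta\delta)
\]
in the operator norm of $\ell^2$.

Because $K$ is symmetric, the Wronskian
$\langle v,\dot v'\rangle-\langle\dot v,v'\rangle$ of two solutions is
proportional to $e^{-\gamma\tau}$. Hence $S^TJS=J$, as in \cite{Marin}. We now
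exhibit a definite invariant form, following the idea of Krein's stability
theory \cite{YS} (see \cite{MS98} for its use with breathers). Put
\[
 X=\frac{S-S^{-1}}{2\eta}=-J\mathcal{G}+O(\delta),\qquad Q=-J(X^3+\nu X).
\]
Since $X$ commutes with $S$, we have $S^TQS=Q$. Since
$(JG_\sigma)^2=-(\det G_\sigma)I$, we also have
\[
 Q=\bigoplus_n(\det G_{\sigma_n}-\nu)\,G_{\sigma_n}+O(\delta).
\]
By \eqref{G}, every block is uniformly positive definite, for both types of
site. This is the reason for choosing two different values of $\tau_*$. For
small $\delta$ the invariant form $\langle\xi,Q\xi\rangle$ is therefore
equivalent to $\|\xi\|_{\ell^2}^2$. It follows that $\|S^m\|_{\ell^2}\le C$ for
all $m\in\mathbb{Z}$, so the spectrum of $S$ lies on the unit circle.

To pass to the supremum norm, apply Gronwall's inequality with exponential
weights on the lattice. It gives $|(S^m)_{nn'}|\le e^{Cm-|n-n'|}$ for $m\ge1$.
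In a row of $S^m$, the entries with $|n-n'|>2Cm$ therefore have a bounded
absolute sum. The other entries sum to $O(m^{d/2})$, by the Cauchy--Schwarz
inequality and the $\ell^2$ bound. Hence
\[
 \|\cF^m\|_{\ell^\infty}\le Cm^{d/2}e^{-m\gamma T/2}.
\]
The nonlinear period map is continuously differentiable on $\ell^\infty$, and its
derivative at the fixed point thus has spectral radius at most
$e^{-\gamma T/2}<1$. The principle of linearized stability completes the proof
of (c).

\paragraph{Magnetic response.}
If $\psi$ is kept fixed, the probe adds $2\pi k_0p\,\ee(\alpha)\cdot\ee(\tau)$ to
each $g_n$ in \eqref{fix}. The fixed point is differentiable in $p$, and by
\eqref{DU} its derivative $v$ satisfies $\sup_n\|v_n\|_{C^1}\le C/\eta$. Then
$g_n(v)=O(\eps/\eta)=O(\delta)$. Using \eqref{DU} once more, together with
$\int_0^{4\pi}\ee\ee^Td\tau=2\pi I$, we find
\[
 v_n=\eta^{-1}\big\{4\pi^2k_0\,\ee(\tau)\cdot G_{\sigma_n}^{-1}\ee(\alpha)
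 +O(\delta)\big\}.
\]
By \eqref{response},
$\partial_p(\beta i_n)=(Kv)_n/2\pi-k_0\cos(\tau-\alpha)$. Therefore
\begin{equation}\label{chi}
 \chi_n=\sqrt a\,\big\{2\pi\,\ee(\alpha)\cdot G_{\sigma_n}^{-1}\ee(\alpha)
 +O(\delta)\big\}.
\end{equation}
Together with \eqref{G}, this proves (d) and completes the proof of
Theorem~\ref{T1}. \qed

\medskip
Thus the minima of the averaged Josephson energy are paramagnetic and its maxima
are diamagnetic. For large $a$ the diamagnetic cells have $\chi_n<-1$, that is,
a negative local permeability at the probe frequency.

\section{Maximum number of breathers and maximum coupling}

We now show that no other drive does better than that of section 3, except by a
constant factor per site.

\begin{theorem}\label{T2}
Fix $\beta>0$, $d\ge1$, $0<\rho\le1/2$ and $T_0\ge4\pi$. There is a constant $C$
such that the following holds for all $0<\gamma\le1$ and all couplings with
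$\Lambda<1$.
\begin{enumerate}
\item[(a)] For every continuous drive of period $T\le T_0$, the family of all
periodic states, stable or not, has $h\le\frac43\log(1/\eps)+C$.
\item[(b)] For the sinusoidal drive with $\Omega=1/2$ and suitable $f_{DC}$ and
$f_{AC}$, the family of stable DDBs has $h\ge\frac43\log(1/\eps)-C$.
\end{enumerate}
\end{theorem}

The period $T$ need not be minimal, so (a) also covers subharmonic states of
period at most $T_0$.

Part (b) follows from Theorem~\ref{T1}. For small $\eps$ choose $f_{AC}$ so that
$a=(\theta/\eps)^{2/3}$, and take the codes that are arbitrary in $B$ and equal
to a fixed point of $\cZ$ outside it. They give at least $(ca^2)^{L^d}$ stable
DDBs on a common background. Two of them have $\max_\tau|u_n-u_n'|\ge2\pi-2>\pi$
at some $n\in B$, so they are distinguishable. When $\eps$ is bounded below, (b)
only requires $h\ge0$. The undriven rest state provides this, since it is stable
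for $K+\beta_L>0$ and $\gamma>0$.

The rest of the section proves (a). Put $\Omega_0=2\pi/T_0$ and $N=L^d$. The
constants $c,C$ may now depend on $\beta,d,\rho,T_0$, but not on $\gamma$, the
couplings, the drive or $L$.

\paragraph{Harmonics.}
Expand a periodic state in a Fourier series in $s=\Omega\tau$. Equation
\eqref{ueq} becomes
\begin{equation}\label{harm}
 M_j\hat u(j)=-\beta_L\,\widehat{\sin(\psi+u)}(j),\qquad
 M_j=m_j+K-I,\qquad m_j=1-j^2\Omega^2+\ii\gamma j\Omega .
\end{equation}
The entries of the right-hand side have modulus at most $\beta_L$. It suffices
to consider $j\ge0$. The number $\mu_j=|m_j|+\Lambda$ bounds the norm of $M_j$
on $\ell^2$ and on $\ell^\infty$, and it satisfies
\begin{equation}\label{mu}
 \mu_j\ge\Omega_0\,\eps .
\end{equation}

The symbol $m_j-2\sum_l\lambda_l\cos\kappa_l$ of $M_j$ never vanishes. Hence
$M_j^{-1}$ is a convolution with a summable kernel, and $\hat u_n(j)$ is bounded
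uniformly over all sites and all periodic states. This bound may depend on every
parameter; it will be used only at the boundary of $B$.

Let $M$ be the restriction of $M_j$ to $B$, and let $\mu=\mu_j$. For all
sufficiently large $L$,
\begin{equation}\label{det}
 \|M\|\le\mu,\qquad |\det M|\ge(\mu/7d)^N .
\end{equation}
Indeed, the eigenvalues of $M$ are the values of the symbol at
$\kappa_l\in\frac\pi{L+1}\{1,\dots,L\}$. So $N^{-1}\log|\det M|$ tends to the
mean of the logarithm of the modulus of the symbol. If $|m_j|\ge2\Lambda$, the
modulus is everywhere at least $\mu/3$. Otherwise
$\mu<6d\max_l|\lambda_l|$, and Jensen's formula in the variable with the largest
coupling shows that the mean is at least $\log\max_l|\lambda_l|$. This proves
\eqref{det}.

Next, sort the periodic states into classes by specifying a given harmonic
$z=2\hat u(j)$, to within $1$, at the $2dL^{d-1}$ outside neighbors of $B$. There
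are $e^{O(L^{d-1})}$ classes. The implied constant depends on the parameters,
but this factor does not contribute to \eqref{entropy}. Within one class the
contribution of the outside sites to \eqref{harm} is fixed up to an error $\mu$.
Hence there is $z^0\in\mathbb{C}^B$, depending only on the class, such that
\begin{equation}\label{class}
 \big|(M(z'-z^0))_n\big|\le|(M_jz)_n|+2\mu\qquad(n\in B)
\end{equation}
for every $z'\in\mathbb{C}^B$ with $\max_{n\in B}|z'_n-z_n|\le1$.

\paragraph{Nonresonant harmonics.}
Suppose that $|1-j\Omega|\ge\Omega_0/3$ and $|m_j|\ge2\Lambda$. Then
$|m_j|\ge c(1+j^2)$, and a Neumann series in \eqref{harm} gives
\begin{equation}\label{nonres}
 |\hat u_n(j)|\le\frac{C}{1+j^2}\qquad\text{for all }n .
\end{equation}
Let $\cW$ be the set of real $2\pi$-periodic functions all of whose Fourier
coefficients obey \eqref{nonres}. It is bounded in $H^1$ and compact in the
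supremum norm. So it can be covered by $C$ sets of diameter less than $\pi\rho$.

Suppose first that $\eps>\Omega_0/6$. All harmonics with $j\Omega>2$ obey
\eqref{nonres}. There are at most $C$ other harmonics, and they have
$c\le\mu_j\le C$. For each of them, within a class, \eqref{det} and
\eqref{class} confine the unit neighborhood of the possible vectors $z|_B$ to a
set of volume at most $C^N|\det M|^{-2}\le C^N$. These vectors can therefore be
covered by $C^N$ polydiscs of any fixed radius. Together with the covering of
$\cW$, this gives $h\le C$.

Now suppose that $\eps\le\Omega_0/6$. Then \eqref{nonres} holds whenever
$|1-j\Omega|\ge\Omega_0/3$, and this condition fails for at most one $j=k\ge1$.
If it never fails, then $u_n\in\cW$ for all $n$, and again $h\le C$. In the
remaining case $k\le2/\Omega_0$, and
\begin{equation}\label{split}
 u_n=\operatorname{Re}(z_ne^{\ii ks})+w_n,\qquad z=2\hat u(k),\qquad w_n\in\cW .
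\end{equation}
From here on $M$ and $\mu\le C$ refer to this resonant harmonic.

\paragraph{The resonant force.}
For $z\in\mathbb{C}$, put
\[
 \Psi_z(s)=\exp\big[\ii\psi+\ii\operatorname{Re}(ze^{\ii ks})\big],\qquad
 E(z)^2=\sum_{j\in\mathbb{Z}}\frac{|\hat\Psi_z(j)|^2}{1+j^2}\le1 .
\]
If $|z_n'-z_n|\le1$, then \eqref{split} shows that
$e^{\ii(\psi+u_n)}=\Psi_{z_n'}e^{\ii\tilde w}$, with $\tilde w$ real and bounded
in $H^1$. The functions $e^{\ii\tilde w\pm\ii ks}$ are then bounded in $H^1$ too.
By the duality of $H^{-1}$ and $H^1$, the right-hand side of \eqref{harm} for
$j=k$ is at most $CE(z_n')$ at site $n$. So \eqref{class} becomes
\begin{equation}\label{key}
 \big|(M(z'-z^0))_n\big|\le C_1F(z_n')\quad(n\in B),\qquad F=E+\mu,
\end{equation}
with a constant $C_1$.

A designed waveform can make $E$ of order one at particular points. The next
lemma shows that it cannot do so at many points. It is a Gaussian form of the
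classical trace estimate for the circle \cite{AH}.

\begin{lemma}\label{L3}
For every real $\psi$, every $z_0\in\mathbb{C}$ and every $\ell>0$,
\[
 \int_{\mathbb{C}}e^{-|z-z_0|^2/\ell^2}E(z)^2\,d^2z\le C\ell .
\]
\end{lemma}

\begin{proof}
Write $|\hat\Psi_z(j)|^2$ as a double integral over $s$ and $s'$, and perform the
Gaussian integral over $z$ first. The factors containing $\psi$, $j$ and $z_0$
have modulus one. Hence
\[
 \int_{\mathbb{C}} e^{-|z-z_0|^2/\ell^2}|\hat\Psi_z(j)|^2d^2z
 \le\frac{\ell^2}{4\pi}\int_0^{2\pi}\!\!\int_0^{2\pi}
 e^{-\ell^2\sin^2(k(s-s')/2)}\,ds\,ds'
 \le\frac{\pi^{3/2}}2\,\ell ,
\]
where we used $|\sin(t/2)|\ge|t|/\pi$ for $|t|\le\pi$. Summation over $j$
finishes the proof.
\end{proof}

\paragraph{Counting in the coupled array.}
It is not enough to count the states of one SQUID with its neighbors held
fixed, because such counts need not multiply. Moreover, $M$ may be nearly
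singular when $\gamma\ll\Lambda$. The following estimate treats all sites
together, and it uses only the two bounds \eqref{det}.

\begin{lemma}\label{L4}
The set of $z'\in\mathbb{C}^N$ satisfying \eqref{key} has volume at most
$C^N\mu^{-4N/3}$.
\end{lemma}

\begin{proof}
Split the set into pieces according to the integers $j_n$ for which
\[
 t_n/2<F(z_n')\le t_n,\qquad t_n=2^{j_n}\mu^{1/3}.
\]
A nonempty piece has $t_n\le C$ for all $n$. Fix such a piece, order the sites,
and factor
\[
 A\equiv M^{-1}\operatorname{diag}(t_n)=RV ,
\]
where $V$ is unitary and $R$ is lower triangular with positive diagonal entries
$\ell_n$. On the piece, \eqref{key} gives $\|R^{-1}(z'-z^0)\|^2\le C_1^2N$. Its
volume is therefore at most
\[
 e^{C_1^2N}\int_{\mathbb{C}^N}e^{-\|R^{-1}(z'-z^0)\|^2}
 \prod_n\mathbf{1}\{F(z_n')>t_n/2\}\,d^{2N}z' .
\]
The $n$th component of $R^{-1}(z'-z^0)$ is $(z_n'-b_n)/\ell_n$, where $b_n$
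depends only on $z_1',\dots,z_{n-1}'$. We integrate over $z_N',\dots,z_1'$ in
this order. Each integral is at most $\pi\ell_n^2$. By Lemma~\ref{L3} and
Chebyshev's inequality, it is also at most $Ct_n^{-2}(\ell_n+\mu^2\ell_n^2)$.
So the volume of the piece is at most
\begin{equation}\label{piece}
 C^N\prod_n(1+\mu^2\ell_n)\,\min(\ell_n^2,\ \ell_nt_n^{-2}).
\end{equation}

We use two classical inequalities \cite{Weyl,Horn}. Weyl's inequality says that
the product of any $m$ eigenvalues of a matrix is at most, in modulus, the
product $\Pi_m$ of its $m$ largest singular values. Horn's inequality says that
$\Pi_m(A_1A_2)\le\Pi_m(A_1)\Pi_m(A_2)$. The $\ell_n$ are the eigenvalues of $R$,
which has the same singular values as $A$. Also, by \eqref{det},
\[
 \Pi_m(M^{-1})=\frac{\Pi_{N-m}(M)}{|\det M|}\le(7d)^N\mu^{-m}.
\]
Consequently, for every set $I$ of sites,
\begin{equation}\label{WH}
 \prod_{n\in I}\mu\ell_n\le(7d)^N\max_{|I'|=|I|}\prod_{n\in I'}t_n .
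\end{equation}
Taking $I=\{n:\mu^2\ell_n>1\}$ and using $\mu t_n\le C$, we obtain
$\prod_n(1+\mu^2\ell_n)\le C^N$.

Now set
\[
 x_n=\log(\mu^{2/3}\ell_n),\qquad y_n=\log(\mu^{-1/3}t_n)=j_n\log2 .
\]
The identity $\prod_n\ell_n=|\det M|^{-1}\prod_nt_n$ and \eqref{det} give
\[
 0\le\sum_n(x_n-y_n)\le CN .
\]
Taking $I=\{n:x_n>0\}$ in \eqref{WH} gives $\sum_nx_n^+\le\sum_ny_n^++CN$, where
$x^+=\max(x,0)$. Since $|x|=2x^+-x$, these two bounds imply
\[
 \sum_n|x_n|\le\sum_n|y_n|+CN,\qquad\text{and so}\qquad
 \sum_n|x_n+2y_n|\ge\sum_n|y_n|-CN .
\]
Finally, $\min(\ell_n^2,\ell_nt_n^{-2})=\mu^{-4/3}\exp\min(2x_n,x_n-2y_n)$. By
considering the two signs of $x+2y$, one checks that
\[
 \min(2x,\,x-2y)\le\tfrac43(x-y)-\tfrac13|x+2y| .
\]
Hence \eqref{piece} is at most $C^N\mu^{-4N/3}\prod_n2^{-|j_n|/3}$. Summation
over $(j_n)\in\mathbb{Z}^N$ changes only the constant $C$.
\end{proof}

We can now finish the proof of Theorem~\ref{T2}(a). Take a family of states in
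one boundary class that are pairwise distinguishable in $B$. Divide it into at
most $C^N$ groups, by specifying for each $n\in B$ a set of the covering of $\cW$
that contains $w_n$. By \eqref{split}, two members of one group have
$|z_n-\tilde z_n|>\pi\rho$ for some $n\in B$. The polydiscs of radius
$\pi\rho/2\le1$ about their vectors $z|_B$ are therefore disjoint, and by
\eqref{key} they lie in the set of Lemma~\ref{L4}. Thus
\[
 \mathcal{N}_L\le e^{O(L^{d-1})}\,C^N\mu^{-4N/3},
\]
and \eqref{mu} gives $h\le\frac43\log(1/\eps)+C$. \qed

\medskip
Theorem~\ref{T2} determines how much coupling is compatible with a given number
of states. Let $\Lambda_{max}(q)$ be the supremum of the values of $\Lambda$ for
which the stable DDBs have $e^h\ge q$, for some $\gamma\in(0,1]$ and some drive
of period at most $T_0$.

\begin{corollary}
For all large $q$, we have $c\,q^{-3/4}\le\Lambda_{max}(q)\le C\,q^{-3/4}$.
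Moreover, the exponent $3/2$ in \eqref{range} cannot be lowered.
\end{corollary}

\begin{proof}
If $e^h\ge q$, then Theorem~\ref{T2}(a) gives $\Lambda\le\eps\le Cq^{-3/4}$.
Conversely, take $\gamma=\Lambda=cq^{-3/4}$ with $c$ small, and apply
Theorem~\ref{T2}(b). The conclusion of Theorem~\ref{T1} implies $e^h\ge ca^2$, so
it can hold only if $\eps\le Ca^{-3/2}$.
\end{proof}

\section{Conclusion}

We have proved that the largest number per site of distinguishable stable DDBs
in an rf SQUID array is of order $(\gamma+\Lambda)^{-4/3}$, in every dimension
and for every SQUID parameter. A single sinusoidal flux, at half the geometric
frequency and with amplitude of order $(\gamma+\Lambda)^{-2/3}$, attains this
order, and no waveform of bounded period exceeds it. The DDBs constructed here
have their Floquet spectrum on the circle found numerically in \cite{TLE}. They
are attractors of the nonlinear dynamics, and they realize any finite pattern of
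paramagnetic and diamagnetic cells. Losses and coupling enter the law in the
same way. Once $\gamma$ is below $\Lambda$, reducing the losses further can gain
only a constant factor per site.

We have not computed the constants, so the theorems do not certify the
particular breathers simulated in \cite{TLE}. The susceptibility \eqref{chi}
refers to a probe at twice the pump frequency. The flux amplitudes are large,
and in a real device they are limited by the range of validity of the junction
model. Within that range, the predicted lattice of states could be sought in a
single low-loss SQUID driven at half its geometric resonance frequency.

\end{document}
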